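\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Covering graphs by edges and triangles of small total order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

\maketitle
\begin{abstract}
We prove that for every $n$, the edges of any graph on $n$ vertices can be
covered by edges and triangles whose orders sum to at most
$\lfloor n^2/2\rfloor$. This is tight, and settles a question of Pyber.
The answer was previously known only for sufficiently large $n$, by a
proof relying on flag algebras and the induced removal lemma. Our proof is
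an elementary probabilistic argument.

The argument also gives a stronger bound in terms of the degrees of the
graph, which holds with equality for complete bipartite graphs with
arbitrary class sizes, up to rounding.
\end{abstract}

\section{Introduction}

A classical result of Erd\H{o}s, Goodman and P\'osa (\cite{EGP}) asserts
that the edge set of every graph on $n$ vertices is the union of at most
$\lfloor n^2/4\rfloor$ edges and triangles. Katona and Tarj\'an suggested
counting each clique according to its number of vertices. Their
conjecture, proved independently in \cite{Ch}, \cite{GK} and \cite{Ka}, is
that every graph on $n$ vertices decomposes into cliques whose orders sum
to at most $\lfloor n^2/2\rfloor$. Here cliques of all sizes are allowed.
Both bounds are attained by the balanced complete bipartite graph.

Pyber (\cite{Py}, see also \cite[Problem 45]{Tu}) asked whether the two
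statements can be combined. Can the edges of every graph on $n$ vertices
be covered by edges and triangles whose orders sum to at most
$\lfloor n^2/2\rfloor$? It is necessary to allow overlaps here, since any
decomposition of $K_4$ into edges and triangles has total order at least
$9$.

To describe what is known we need some notation. A \emph{cover} of a graph
$G$ is a collection of edges and triangles of $G$ such that each edge of
$G$ lies in at least one member. It is a \emph{decomposition} if each edge
lies in exactly one. The \emph{weight} of a cover is the sum of the orders
of its members. Let $\cov(G)$ and $\pi_3(G)$ be the minimum weights of a
cover and of a decomposition of $G$, respectively, so that
$\cov(G)\le\pi_3(G)$.

In \cite{GT} Gy\H{o}ri and Tuza show that $\pi_3(G)\le 9n^2/16$ for every
graph $G$ on $n$ vertices. In \cite{KLMP} Kr\'al', Lidick\'y, Martins and
Pehova improve this to $(1/2+o(1))n^2$ using flag algebras, and in
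\cite{BW} Balogh and Wigal prove a more general asymptotic result on
packing cliques. The strongest previous result is due to Blumenthal,
Lidick\'y, Pehova, Pfender, Pikhurko and Volec.

\begin{theorem}[\cite{BLPPPV}]\label{thm:known}
There is an $n_0$ such that every graph $G$ on $n\ge n_0$ vertices
satisfies $\pi_3(G)\le n^2/2+1$ and $\cov(G)\le\lfloor n^2/2\rfloor$.
\end{theorem}

They also find all graphs that maximize $\pi_3$ for $n\ge n_0$. Their
proof uses the computation from \cite{KLMP}, the induced removal lemma and
a theorem on triangle decompositions of dense graphs, and it does not
specify $n_0$. For recent work on related covering and decomposition
problems in large graphs see \cite{BHKNW} and \cite{Zh}.

Here we answer Pyber's question in full.

\begin{theorem}\label{thm:main}
For every $n$, every graph $G$ on $n$ vertices satisfies
$\cov(G)\le\lfloor n^2/2\rfloor$.
\end{theorem}

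We deduce this from a stronger inequality. Write $d(v)$ for the degree of
a vertex $v$, and put
$$
D(G)=\frac12\sum_{uv\in E(G)}\frac{(d(u)-d(v))^2}{d(u)d(v)}.
$$

\begin{theorem}\label{thm:degrees}
Let $G$ be a graph on $n\ge3$ vertices with no isolated vertices, where
$n\ne5$. Then
$$
\cov(G)\le\frac{n^2}{2}-D(G)+\epsilon_n,
$$
where $\epsilon_n=1/2$ if $n\equiv4\pmod 6$ and $\epsilon_n=0$ otherwise.
\end{theorem}

For $G=K_{a,b}$ we have $n^2/2-D(G)=2ab=\cov(G)$. Thus the bound, rounded
down, is exact for all complete bipartite graphs. It is also exact for
$K_n$ with $n$ even, since each vertex must lie in at least $n/2$ members
of any cover. In two residue classes the proof determines the extremal
graphs for Theorem \ref{thm:main} as well.

\begin{proposition}\label{prop:equality}
If $n\equiv0,2\pmod 6$ then the only graphs $G$ on $n$ vertices with
$\cov(G)=n^2/2$ are $K_n$ and $K_{n/2,n/2}$.
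\end{proposition}

The proof starts by placing a triple system on the vertices at random and
keeping the triples that span triangles. This step is standard, and by
itself it gives only the constant $9/16$ of \cite{GT}. The new step is a
rule that assigns each of the remaining edges to an endpoint, so that the
edges assigned to a vertex form a uniformly random subset, of a random
size, of the edges incident with it. We then try to cover these edges two
at a time by triangles.

Section 2 contains the design theoretic result we use and a lemma on
degrees. In Section 3 we construct the random cover and compute a bound on
its expected weight. Theorems \ref{thm:main} and \ref{thm:degrees} are
proved in Section 4 and Proposition \ref{prop:equality} in Section 5. We
end with some remarks and open problems in Section 6.

\section{Preliminary results}

A \emph{partial triple system} is a family of $3$-element subsets of a set
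of points such that every pair of points lies in at most one of them. Its
\emph{leave} is the graph formed by the pairs that lie in no triple. The
following classical theorem combines Kirkman's theorem on Steiner triple
systems with results of Sch\"onheim \cite{Sc} and Spencer \cite{Sp}; see
also \cite{CR}.

\begin{theorem}[\cite{Sc}, \cite{Sp}]\label{thm:design}
For every $n\ge3$ there is a partial triple system on $n$ points whose
leave is
\begin{enumerate}
\item edgeless, if $n\equiv1,3\pmod 6$;
\item a perfect matching, if $n\equiv0,2\pmod 6$;
\item a star $K_{1,3}$ together with a perfect matching on the other $n-4$
points, if $n\equiv4\pmod 6$;
\item a $4$-cycle together with $n-4$ isolated points, if
$n\equiv5\pmod 6$.
\end{enumerate}
\end{theorem}

Let $G$ be a graph on $n$ vertices and let $N(v)$ be the neighborhood of a
vertex $v$. Throughout, $k(v)=n-1-d(v)$ denotes the number of
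non-neighbors of $v$, and $\rho(v)$ denotes the fraction of the pairs in
$N(v)$ that are not edges. If $d(v)=1$ we set $\rho(v)=0$. Finally, put
$$
q(v)=(d(v)-1)\rho(v).
$$
This is the average, over $u\in N(v)$, of the number of non-neighbors of
$u$ that lie in $N(v)$.

\begin{lemma}\label{lem:degrees}
Let $G$ be a graph on $n\ge3$ vertices with no isolated vertices, and let
$0\le\beta\le 1/(n-2)$. Then
$$
\sum_{v}\frac{1-\beta d(v)}{2}\,\big(q(v)-k(v)\big)\le-D(G).
$$
\end{lemma}

\begin{proof}
A vertex $u\in N(v)$ has at most $k(u)$ non-neighbors in $N(v)$. Hence
\begin{equation}\label{eq:q}
q(v)-k(v)\le\frac1{d(v)}\sum_{u\in N(v)}\big(k(u)-k(v)\big)
=\frac1{d(v)}\sum_{u\in N(v)}\big(d(v)-d(u)\big).
\end{equation}
If $d(v)\le n-2$ then $1-\beta d(v)\ge0$. If $d(v)=n-1$ then all
non-neighbors of $u$ lie in $N(v)$, so (\ref{eq:q}) is an equality. In
both cases we may multiply (\ref{eq:q}) by $(1-\beta d(v))/2$. Summing
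over $v$ and combining the two terms that correspond to each edge, we get
that the sum in the lemma is at most
$$
\sum_v\sum_{u\in N(v)}\Big(\frac1{2d(v)}-\frac\beta2\Big)\big(d(v)-d(u)\big)
=\sum_{uv\in E(G)}\Big(\frac1{2d(v)}-\frac1{2d(u)}\Big)\big(d(v)-d(u)\big)
=-D(G),
$$
as claimed.
\end{proof}

\section{Constructing a random cover}

In this section $G$ is a graph on $n\ge3$ vertices with no isolated
vertices. The words neighbor and non-neighbor always refer to $G$. Fix a
system $\cS$ as in Theorem \ref{thm:design}, let $L$ be its leave, and put
$$
\mu=\frac{|E(L)|}{\binom n2},\qquad \beta=\frac{1-\mu}{n-2}.
$$

If $n$ is even, orient the edges of $L$ independently and uniformly at
random. If $n\equiv5\pmod 6$, orient the $4$-cycle cyclically.
Independently of this, identify $V(G)$ with the points of $\cS$ by a
uniformly random bijection.

For a vertex $v$ let $A(v)$ be the set of all $a\in N(v)$ for which one of
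the following holds:
\begin{itemize}
\item the pair $va$ lies in a triple of $\cS$ whose third vertex is a
non-neighbor of $v$;
\item the pair $va$ is an edge of $L$ oriented from $v$ to $a$.
\end{itemize}
Let $\sigma(v)$ and $\ell(v)$ be the numbers of vertices of the first and
second kind, and let $s(v)=\sigma(v)+\ell(v)=|A(v)|$. If $a\in A(v)$ we
say that the edge $va$ is \emph{assigned} to $v$. An edge is assigned to
both of its ends exactly when it is the only edge of $G$ in some triple of
$\cS$.

We build a collection $\cC$ in three steps.
\begin{enumerate}
\item Take all triples of $\cS$ that span triangles in $G$.
\item For each $v$, split $A(v)$ uniformly at random into
$\lfloor s(v)/2\rfloor$ pairs and at most one singleton. For each pair
$\{a,a'\}$ take the triangle $vaa'$ if $aa'\in E(G)$, and the two edges
$va,va'$ otherwise. For a singleton $\{a\}$ take the edge $va$. Call these
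the members \emph{chosen at} $v$.
\item Go over the edges assigned to both of their ends, one at a time. For
such an edge $va$ pick one end, say $v$, and consider the current member
chosen at $v$ that contains $va$. If it is the edge $va$, delete it. If it
is a triangle $vaa'$, replace it by the edge $va'$.
\end{enumerate}

We need three more random variables. Let $z(v)$ be the number of triples
of $\cS$ consisting of $v$ and two of its non-neighbors. Let $f(v)$ be the
number of nonadjacent pairs in the splitting of $A(v)$. Let
$p(v)\in\{0,1\}$ be the parity of $s(v)$. Writing $\lambda(v)$ for the
degree of $v$ in $L$, define
$$
X(v)=\frac{n-1-\lambda(v)}2-z(v)+\frac32\ell(v)+\frac12p(v)+f(v).
$$

\begin{lemma}\label{lem:cover}
The collection $\cC$ is a cover of $G$ of weight at most $\sum_vX(v)$.
\end{lemma}

\begin{proof}
An edge of $G$ that is not covered in step 1 lies either in $L$ or in a
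triple whose third vertex is a non-neighbor of one of its ends. It is
therefore assigned to at least one end, and is covered by a member chosen
at that end. For at least one such end this remains true after step 3.
Thus $\cC$ is a cover.

Let $t_i$ be the number of triples of $\cS$ that span exactly $i$ edges of
$G$. Inspecting the four kinds of triples gives
$$
\sum_v\sigma(v)=2t_2+2t_1,\qquad \sum_v z(v)=t_1+3t_0.
$$
Step 1 has weight $3t_3$. The members chosen at $v$ in step 2 have total
weight
$$
3\lfloor s(v)/2\rfloor+f(v)+2p(v)=\frac32s(v)+\frac12p(v)+f(v).
$$
Step 3 consists of $t_1$ operations, and each of them reduces the weight
by at least $1$. Hence the weight of $\cC$ is at most
$$
3t_3+3t_2+2t_1+\sum_v\Big(\frac32\ell(v)+\frac12p(v)+f(v)\Big).
$$
Finally, $3t_3+3t_2+2t_1=3|\cS|-\sum_vz(v)$, and
$3|\cS|=\sum_v(n-1-\lambda(v))/2$.
\end{proof}

The expectation of $X(v)$ can be computed exactly. Put
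$$
\eta(v)=\E\big[p(v)+\ell(v)\big]-1 .
$$

\begin{lemma}\label{lem:expectation}
For every vertex $v$,
$$
\E X(v)=\frac n2+\frac{1-\beta d(v)}2\,\big(q(v)-k(v)\big)
+\frac{1-\rho(v)}2\,\eta(v).
$$
\end{lemma}

\begin{proof}
We omit $v$ from the notation. The point occupied by $v$ is uniform, so
the expected degree of $v$ in $L$ is $\mu(n-1)$ and its expected
out-degree is half of that. The expected number of triples containing $v$
is thus $(1-\mu)(n-1)/2$.

Condition on the point occupied by $v$ and on the orientation. The other
vertices are then placed uniformly on the other points. A given triple
through $v$ contains two non-neighbors of $v$ with probability
$\frac{k(k-1)}{(n-1)(n-2)}$, and exactly one with probability
$\frac{2kd}{(n-1)(n-2)}$. A given edge of $L$ at $v$ belongs to $G$ with
probability $\frac d{n-1}$. It follows that
\begin{equation}\label{eq:means}
\E z=(1-\mu)\frac{k(k-1)}{2(n-2)},\qquad
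\E\sigma=(1-\mu)\frac{kd}{n-2},\qquad
\E\ell=\frac{\mu d}2.
\end{equation}

Now condition, in addition, on the set of points occupied by $N(v)$. This
determines the set of points occupied by $A(v)$, and in particular $s$,
while the vertices of $N(v)$ are still arranged uniformly on their points.
So $A(v)$ is a uniformly random $s$-subset of $N(v)$, and each of its
$(s-p)/2$ pairs is nonadjacent with probability $\rho$. Therefore
$\E f=\frac\rho2(\E\sigma+\E\ell-\E p)$, and
\begin{equation}\label{eq:EX}
\E X=(1-\mu)\Big(\frac{n-1}2+\frac{\rho kd-k(k-1)}{2(n-2)}\Big)
+\mu\,\frac{(3+\rho)d}4+\frac{1-\rho}2\,\E p .
\end{equation}

Since $k+d=n-1$ we have $kd=(k-1)(d-1)+n-2$. Together with $q=(d-1)\rho$
this gives the two identities
\begin{align*}
\frac{n-1}2+\frac{\rho kd-k(k-1)}{2(n-2)}
&=\frac n2+\frac{k-1}{2(n-2)}(q-k)-\frac{1-\rho}2,\\
\frac{(3+\rho)d}4
&=\frac n2+\frac12(q-k)+\frac{1-\rho}2\Big(\frac d2-1\Big).
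\end{align*}
Substituting them in (\ref{eq:EX}) we get
$$
\E X=\frac n2+\Big(\frac{(1-\mu)(k-1)}{2(n-2)}+\frac\mu2\Big)(q-k)
+\frac{1-\rho}2\Big(\E p+\frac{\mu d}2-1\Big).
$$
As $k-1=n-2-d$, the coefficient of $q-k$ is $(1-\beta d)/2$. By
(\ref{eq:means}) the last bracket is $\eta$.
\end{proof}

\section{Bounding the weight of the cover}

It remains to control the parity terms $\eta(v)$. This is the purpose of
the orientation of $L$.

\begin{lemma}\label{lem:parity}
Assume $n\ne5$. Then $\eta(v)\le 2\epsilon_n/n$ for every vertex $v$.
\end{lemma}

\begin{proof}
If $n\equiv1,3\pmod 6$ then $\ell(v)=0$ and $p(v)\le1$, so $\eta(v)\le0$.

Suppose next that $n$ is even. Condition on the bijection, which
determines $\sigma(v)$, and let $j$ be the number of edges of $L$ at $v$
that belong to $G$. If $j=0$ then $p(v)+\ell(v)\le1$. If $j\ge1$ then
$\ell(v)$ is binomial with parameters $j$ and $1/2$, so $s(v)$ is odd with
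probability $1/2$, and the conditional expectation of $p(v)+\ell(v)$ is
$(1+j)/2$. We have $j\le1$ unless $n\equiv4\pmod 6$ and $v$ is the center
of the star. The latter event has probability $1/n$, and then $j\le3$.
Hence $\eta(v)\le0$ if $n\equiv0,2\pmod 6$, and $\eta(v)\le1/n$ if
$n\equiv4\pmod 6$.

Finally suppose that $n\equiv5\pmod 6$, so $n\ge11$. Let $m(v)$ be the
number of non-neighbors of $v$ that are joined to it in $L$. Counting the
non-neighbors of $v$ gives, for any $n$,
\begin{equation}\label{eq:parity}
k(v)=\sigma(v)+2z(v)+m(v).
\end{equation}
If $v$ is not on the $4$-cycle then $\ell(v)=m(v)=0$, and so $p(v)$ is the
parity of $k(v)$. If $k(v)$ is even it follows that $p(v)+\ell(v)$
vanishes off the cycle. On the cycle it is at most $2$, and thus
$\eta(v)\le 8/n-1<0$.

If $k(v)$ is odd then $p(v)+\ell(v)=1$ off the cycle. Suppose that $v$ is
on the cycle, with successor $x$ and predecessor $y$. Let $I_x$ and $I_y$
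be the indicators of the events $x\in N(v)$ and $y\in N(v)$. Then
$\ell(v)=I_x$ and $m(v)=2-I_x-I_y$, so by (\ref{eq:parity})
$$
s(v)\equiv k(v)-m(v)+\ell(v)\equiv 1+I_y\pmod 2.
$$
Thus $p(v)+\ell(v)=1-I_y+I_x$. Given that $v$ is on the cycle, both $x$
and $y$ are uniform in $V(G)\setminus\{v\}$, so this has expectation $1$.
Hence $\eta(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
By Lemmas \ref{lem:cover} and \ref{lem:expectation},
\begin{equation}\label{eq:total}
\cov(G)\le\sum_v\E X(v)=\frac{n^2}2
+\sum_v\frac{1-\beta d(v)}2\big(q(v)-k(v)\big)
+\sum_v\frac{1-\rho(v)}2\,\eta(v).
\end{equation}
The first sum on the right is at most $-D(G)$ by Lemma \ref{lem:degrees}.
As $0\le\rho(v)\le1$, the second is at most $\epsilon_n$ by Lemma
\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Deleting isolated vertices does not change $\cov(G)$, so we may assume
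that there are none. The case $n\le2$ is trivial. If $n\ge3$ and $n\ne5$
then $\cov(G)\le n^2/2+\epsilon_n$ by Theorem \ref{thm:degrees}. This
suffices, because $\cov(G)$ is an integer, and so is $n^2/2$ whenever
$\epsilon_n\neq0$.

Let $n=5$ and let $e$ be the number of edges of $G$. We need a cover of
weight at most $12$. If $e\le6$ take all the edges. If $e=7$ then $G$
contains a triangle by Mantel's theorem, which gives weight $11$. If
$e\in\{8,9\}$ we can label the vertices so that all non-edges lie in
$\{12,34\}$ or all lie in $\{12,13\}$. In the first case take the
triangles $135$ and $245$, and in the second $145$ and $234$. Together
with the remaining edges these have weight $6+2(e-6)\le12$. Finally, $K_5$
is covered by the triangles $123$, $124$, $125$ and $345$.
\end{proof}

\section{Graphs attaining the bound}

\begin{proof}[Proof of Proposition \ref{prop:equality}]
We have seen that $K_n$ and $K_{n/2,n/2}$ attain the bound. Conversely,
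let $\cov(G)=n^2/2$. Applying Theorem \ref{thm:main} to each component
shows that $G$ is connected. The case $n=2$ is clear, so let $n\ge6$. As
$\epsilon_n=0$, Theorem \ref{thm:degrees} gives $D(G)=0$, and hence $G$ is
regular. Let $k$ be the common value of $k(v)$. If $k=0$ then $G=K_n$, so
assume that $k\ge1$.

Since $\mu>0$ and $d(v)\le n-2$ we have $1-\beta d(v)>0$. Moreover
$q(v)\le k$ by (\ref{eq:q}), and $\eta(v)\le0$ by Lemma \ref{lem:parity}.
Thus every term in the two sums on the right of (\ref{eq:total}) is
nonpositive, and so all of them vanish. That is,
\begin{equation}\label{eq:tight}
q(v)=k\quad\mbox{and}\quad(1-\rho(v))\eta(v)=0\qquad\mbox{for every }v.
\end{equation}
Also, the expected weight of $\cC$ is at most $\cov(G)$. Hence every cover
obtained with positive probability has weight exactly $\cov(G)$.

The equality $q(v)=k$ means that for every edge $uv$, all non-neighbors of
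$u$ are adjacent to $v$. So non-adjacency is transitive, and $G$ is a
complete $r$-partite graph with classes of size $k+1$. Assume towards a
contradiction that $r\ge3$, and fix a vertex $v$. Note that $\rho(v)<1$.

Suppose that $k$ is odd. With positive probability the edge of $L$ at $v$
joins it to a non-neighbor. In this case $\ell(v)=0$, and $\sigma(v)$ is
even by (\ref{eq:parity}), so $p(v)+\ell(v)=0$. For all other bijections
the conditional expectation of $p(v)+\ell(v)$ is $1$. Thus $\eta(v)<0$,
contradicting (\ref{eq:tight}).

Suppose that $k$ is even. There are $(n-2)/2\ge k$ triples through $v$. So
with positive probability the $k$ non-neighbors of $v$ lie in $k$ distinct
triples through $v$, and the edge of $L$ at $v$ is oriented from $v$ to a
neighbor. Then $s(v)=k+1$ is odd and at least $3$. Given its size, $A(v)$
is a uniform subset of $N(v)$. Hence with positive probability its
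splitting contains a pair $\{a,a'\}$ from one class of $G$ and a singleton
$\{a''\}$ from another. No three vertices of $G$ span exactly one edge, so
step 3 does nothing, and both $va$ and $va''$ are members of $\cC$.
Replacing them by the triangle $vaa''$ gives a cover of weight
$\cov(G)-1$, a contradiction.

Therefore $r=2$ and $G=K_{n/2,n/2}$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item The problem in \cite{EGP} came from representing graphs by
intersections of sets. Associate with each vertex the set of members of a
cover that contain it. Theorem \ref{thm:main} then says that every graph
on $n$ vertices is the intersection graph of $n$ sets, not necessarily
distinct or nonempty, whose sizes average at most $n/2$ and such that no
element lies in more than three of them.

\item The proof is constructive. Given the triple system, the cover $\cC$
can be sampled in $O(n^2)$ steps. Under the assumptions of Theorem
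\ref{thm:degrees} its expected weight is at most $(n^2+1)/2$.

\item We have not determined the extremal graphs for
$n\not\equiv0,2\pmod 6$. In these cases our general bound on the expected
weight exceeds $\lfloor n^2/2\rfloor$ by $1/2$, so an extremal graph need
not satisfy (\ref{eq:tight}). It seems plausible that the only extremal
graphs are the balanced complete bipartite graphs, the complete graphs of
even order, and $K_5$.

\item Our argument does not apply to decompositions, since a triangle
$vaa'$ chosen in step 2 reuses the edge $aa'$. It would be interesting to
decide whether the bound $\pi_3(G)\le n^2/2+1$ of Theorem \ref{thm:known}
holds for every $n$, and whether $D(G)$ can be subtracted from it.
\end{itemize}

\end{document}
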